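# A shorter proof of the invariance of $S^1$-equivariant contact homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutchings and Nelson attached nonequivariant and $S^1$-equivariant contact homology groups over $\mathbb Z$ to a nondegenerate contact form without contractible Reeb orbits. They proved that these groups depend only on the contact structure, and that the equivariant group rationally recovers cylindrical contact homology. We give a shorter proof. Cascades are replaced by step functions on Reeb orbits, and invariance follows from one identity $D^2=0$ for a square of almost complex structures. The comparison with cylindrical contact homology is given by one chain map, and it needs transversality only in index at most one.

## 1 Introduction and statement of results

Let $(Y,\xi)$ be a closed cooriented contact manifold of any dimension. A contact form for $\xi$ is *hypertight* if none of its Reeb orbits is contractible. Hutchings and Nelson [HN] studied three homology theories for such a form: cylindrical, nonequivariant and $S^1$-equivariant. We recall them, and then reprove Theorems 1.4, 1.6 and 1.9 of [HN] and their Corollary 1.10.

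### 1.1 Contact preliminaries

Let $\lambda$ be a nondegenerate contact form for $\xi$, with Reeb field $R$. A Reeb orbit $\gamma$ has a period $T$, a multiplicity $\mu(\gamma)$, a mod 2 Conley–Zehnder index $\mathrm{CZ}(\gamma)$, and an image $\bar\gamma$ oriented by $R$. It is *bad* if its index differs from that of the underlying simple orbit, and *good* otherwise. The circle $\bar\gamma$ carries an orientation local system $\mathcal O_\gamma$ with fiber $\mathbb Z$, which is trivial exactly when $\gamma$ is good [BM].

Let $r$ be the first coordinate of $\mathbb R\times Y$. Write $\mathcal J(\lambda)$ for the set of $\mathbb R$-invariant almost complex structures with $J\partial_r=R$ that preserve $\xi$ and are $d\lambda$-compatible on it. A cylinder $u=(a,v):\mathbb R\times S^1\to\mathbb R\times Y$ goes *from $\gamma_+$ to $\gamma_-$* if, as $s\to\pm\infty$, we have $a\to\pm\infty$ and $v(s,\cdot)$ converges smoothly to a parametrization of $\gamma_\pm$. Its index, computed in any trivializations of $\xi$ along $\gamma_\pm$, is
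$$\operatorname{ind}(u)=\mathrm{CZ}(\gamma_+)-\mathrm{CZ}(\gamma_-)+2c_1(u^*\xi).$$
The *trivial cylinders* are the maps $(Ts+c,\gamma(Tt+b))$.

### 1.2 Cylindrical contact homology

Call $J\in\mathcal J(\lambda)$ *weakly admissible* if all $J$-holomorphic cylinders between distinct orbits have index at least $1$, and those of index $1$ are regular. These are the first two of the five conditions defining admissibility in [HN, Def. 5.1].

Put $CC^{EGH}=\bigoplus_{\gamma\text{ good}}\mathcal O_\gamma$. Following [EGH], define
$$\partial^{EGH}\alpha=\sum_{\beta\text{ good}}\ \sum_u\epsilon(u)\frac{\mu(\alpha)}{\mu(u)}\,\beta. \tag{1.1}$$
Here $u$ runs over index 1 cylinders from $\alpha$ to $\beta$, modulo translations and rotation, and $\mu(u)$ is the covering multiplicity. The sign $\epsilon(u)$ compares the orientation of the circle of rotations of $u$ with the direction of rotation. The homology of $CC^{EGH}\otimes\mathbb Q$ is denoted $CH^{EGH}_*(Y,\lambda;J)$.

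### 1.3 Nonequivariant and $S^1$-equivariant contact homology

Fix $N=0$ or $N=\infty$. A *datum* $A$ is a nondegenerate hypertight form $\lambda$ for $\xi$ together with a smooth family $J_w\in\mathcal J(\lambda)$ indexed by $w\in S^{2N+1}$. The families of [HN] are $\mathfrak J_{t,z}=J_{e^{-2\pi it}z}$.

Consider pairs $x=(k,\gamma)$ with $0\le k\le N$ an integer, and put $S_x=\bar\gamma$ and $\mathcal O_x=\mathcal O_\gamma$. In §2 we recall the $d$-dimensional moduli spaces $M_d(x,y)$ and their evaluation maps $e_+$ to $S_x$ and $e_-$ to $S_y$. The datum is *regular* if these spaces and their iterated fiber products are cut out transversely. This is the genericity assumed in [HN].

Choose generic base points $p_x\in S_x$ and generators of $\mathcal O_x(p_x)$. The *cascade complex* is freely generated by symbols $\check x$ and $\hat x$, of degrees $\mathrm{CZ}(\gamma)$ and $\mathrm{CZ}(\gamma)+1$. Its differential counts rigid sequences $(u_1,\dots,u_\ell)$ with $u_i\in M(x_{i-1},x_i)$, subject to three conditions:

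- For $i<\ell$, the points $p_{x_i},e_-(u_i),e_+(u_{i+1})$ are distinct and in positive cyclic order.
- If the input is $\check x_0$, then $e_+(u_1)=p_{x_0}$.
- If the output is $\hat x_\ell$, then $e_-(u_\ell)=p_{x_\ell}$.

For bad $\gamma$, the differential of $\hat x$ also contains $-2\check x$. The signs are specified in §3.2. The homology is $NCH_*(A)$ when $N=0$ and $CH^{S^1}_*(A)$ when $N=\infty$. We write $H(A)$ for either.

**Theorem 1.1.** *Generic data are regular. For regular $A$, the cascade differential has square zero, and $H(A)$ is canonically independent of the base points. For any two regular data for $\xi$ there is a canonical isomorphism $\phi_{A'A}:H(A)\to H(A')$. These satisfy $\phi_{AA}=1$ and $\phi_{A''A'}\phi_{A'A}=\phi_{A''A}$.*

Thus $NCH_*(Y,\xi)$ and $CH_*^{S^1}(Y,\xi)$ are well defined.

### 1.4 The autonomous case

**Theorem 1.2.** *Let $\lambda$ be nondegenerate and hypertight, and let $J\in\mathcal J(\lambda)$ be weakly admissible. Then $(\partial^{EGH})^2=0$, and there is a canonical isomorphism*
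$$CH_*^{S^1}(Y,\xi)\otimes\mathbb Q\cong CH_*^{EGH}(Y,\lambda;J).$$

**Corollary 1.3.** *For such pairs $(\lambda,J)$, the group $CH_*^{EGH}(Y,\lambda;J)$ depends only on $\xi$.*

### 1.5 Relation with other approaches

The proof in [HN] rests on the companion paper [HN2], which develops cascade moduli spaces for differentials, morphisms, compositions and homotopies. The corresponding axioms are checked in [HN] for each kind of moduli space, and again in the equivariant setting. The comparison theorem then requires computing the autonomous differential and showing that it survives perturbation. Here these steps are replaced as follows.

1. We use chains on the circles $S_x$, so that $D^2=0$ is Stokes' theorem. Cascades enter only once, through a finite geometric series.
2. We use one kind of moduli space, with one boundary formula. Chain maps, homotopies and compositions are matrix entries of $D$.
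3. We map a generic equivariant complex directly to $CC^{EGH}$. Nontrivial autonomous cylinders of index two or more never appear.

The ingredients have precedents. Chain-level Morse–Bott complexes are due to Fukaya [F], with a de Rham version in [AB]. The introduction of [HN2] remarks that Fukaya's model can be implemented for circles and agrees with cascade homology, but does not give the construction. Zhou [Z] explained cascades by homological perturbation. Floer data coupled to flow lines appear in [H, SS, BO], and on cubes in [V]. The rational calculation for a single orbit in §5.2 is the one in [BO, HN].

Pardon [P] and Bao–Honda [BH] prove invariance of contact homology over $\mathbb Q$ by virtual methods, which do not yield the integral groups above. Chanda [C] shows that the homology of (1.1) over $\mathbb Z$, split by free homotopy classes, is not invariant.

### 1.6 The plan

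Section 2 defines the moduli spaces, and §3 builds the chain complex. Theorems 1.1 and 1.2 are proved in §4 and §5. The appendix supplies the analytic arguments.

No result of [HN] or [HN2] is used. As in [HN], we take the standard local analysis from the literature: Fredholm theory, unique continuation, Hofer's theorem on planes, coherent orientations, and Floer's gluing theorem. The last three are stated where they are needed.

## 2 Moduli spaces

### 2.1 Definitions

Let $\mathcal J(\xi)$ consist of the $\mathbb R$-invariant almost complex structures that preserve $\xi$, are $d\lambda$-compatible on $\xi$, and satisfy $\lambda(J\partial_r)>0$. This space does not depend on $\lambda$, and it contains every $\mathcal J(\lambda)$. It is contractible, since $J$ is specified by $J|_\xi$ and $J\partial_r$.

**Definition 2.1.** Let $m\in\{0,1,2\}$. A *cube* assigns a datum to each vertex of $[0,1]^m$, and extends these to a smooth family $J_{\theta,w}\in\mathcal J(\xi)$ with $\theta\in[0,1]^m$. The family must equal the datum of each vertex on the *corner* of side $1/4$ at that vertex. For $m=1,2$ we speak of *edges* and *squares*.

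An *object* is a triple $x=(k,\theta,\gamma)$, where $\theta$ is a vertex and $\gamma$ is a Reeb orbit of the form at $\theta$. Let $x_+\ne x_-$ be objects with $k_+\ge k_-$ and $\theta_+\ge\theta_-$ coordinatewise. Let $I$ be the set of coordinates in which $\theta_+$ and $\theta_-$ differ. There are two parameters.

- A vector $z=(z_{k_-},\dots,z_{k_+})$ of complex numbers with $z_{k_+}=1$ and $z_{k_-}\neq0$. It defines $w(s,t)=e^{-2\pi it}\eta(s)$, where $\eta(s)\in S^{2N+1}$ is the normalization of $(z_je^{js})_j$.
- A vector $\rho\in\mathbb R^I$. It defines a path $\theta(r)$ from $\theta_-$ to $\theta_+$ by $\theta_i(r)=(1+e^{\rho_i-r})^{-1}$ for $i\in I$.

Let $\widehat M(x_+,x_-)$ be the set of triples $(z,\rho,u)$, where $u=(a,v)$ goes from $\gamma_+$ to $\gamma_-$ and satisfies
$$\partial_su+J_{\theta(a),\,w(s,t)}\,\partial_tu=0. \tag{2.1}$$
Translations of $s$ and $r$ give an action of $\mathbb R^2$. Denote the quotient by $M(x_+,x_-)$, and let $M_d$ be the part where
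$$d=\operatorname{ind}(u)+2(k_+-k_-)+|I|.$$
Set $e_+=v(+\infty,0)$ and $e_-=v(-\infty,t_-)$, where $2\pi t_-=\arg z_{k_-}$.

For $m=0$ these are the moduli spaces of [HN]. Their circle action has been used to normalize $z_{k_+}=1$.

Choose forms $\lambda_\theta$ for $\xi$ that equal the vertex forms on the corners. Put $|\theta|=\sum\theta_i$, and define
$$\Lambda=e^{\kappa|\theta(r)|}\lambda_{\theta(r)},\qquad \mathcal A(x)=e^{\kappa|\theta|}\,T(\gamma).$$

**Lemma 2.2.** *Given a bound on $k_+$, choose $\kappa$ large. Then $d\Lambda(V,JV)\ge0$, with strict inequality for $V\ne0$ unless $\theta(r)$ is a vertex. Every solution satisfies*
$$\mathcal A(x_-)\le\mathcal A(x_+),\qquad \int u^*d(\varphi\Lambda)\le\mathcal A(x_+) \tag{2.2}$$
*for all nondecreasing $\varphi:\mathbb R\to[0,1]$, and the integrand is nonnegative.*

*Proof.* Write $\partial_r\lambda_{\theta(r)}=g\lambda_{\theta(r)}$. The function $g$ is bounded, and it vanishes on the corners. We have
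$$e^{-\kappa|\theta|}d\Lambda=\Big(\kappa\sum\theta_i(1-\theta_i)+g\Big)dr\wedge\lambda_\theta+d_Y\lambda_\theta.$$
On the corners, $J\in\mathcal J(\lambda_\theta)$ and the sign claim is immediate.

Elsewhere the sum is at least $3/16$. The form $dr\wedge\lambda_\theta(V,JV)$ is positive definite on the quotient by $\xi$, and $d_Y\lambda_\theta(V,JV)$ is positive definite on $\xi$. So the total is positive for large $\kappa$. Stokes' theorem gives (2.2). ∎

If $k_+=k_-$ and $\theta_+=\theta_-$, the action strictly decreases, because a solution of zero energy would be a trivial cylinder. Hence from a given object there are only finitely many sequences of objects joined by nonempty moduli spaces.

The $\mathbb R^2$-action is free. Indeed, a translation $(s_0,r_0)$ fixing a solution satisfies $T_\pm s_0+r_0=0$, and it fixes $z$ and $\rho$. Since $x_+\neq x_-$, this forces $s_0=r_0=0$.

### 2.2 Transversality

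Let $D_u$ be the linearization of (2.1) on exponentially decaying sections. A solution is *regular* if $D_u$ becomes surjective after adjoining the variations of $z$, of $\rho$, and of the asymptotic trivial cylinder at each end. Then $M_d$ is a $d$-manifold near it, and $e_\pm$ are smooth.

A *building* with $\ell$ *levels* is a point of a fiber product
$$M(x_0,x_1)\times_S\cdots\times_SM(x_{\ell-1},x_\ell). \tag{2.3}$$
It is *transverse* if its levels are regular and (2.3) is cut out transversely there. A cube is *regular* if all its buildings are transverse.

In §5 the vertex $\theta=0$ will be declared *exempt*. This means that we impose no condition on buildings having a level that starts at that vertex.

**Proposition 2.3** (proved in §A.2).

*(a) A generic datum is regular.*

*(b) Let $K$ be a union of faces containing all vertices. Suppose that the non-exempt buildings lying over $K$ are transverse. Then the cube can be made regular without changing it on $K$ or on the corners.*

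*(c) An edge in $\mathcal J(\lambda)$ from a regular datum to an exempt vertex can be made regular within $\mathcal J(\lambda)$.*

### 2.3 Orientations

We use the following theorem of [FH, BM]. The determinant line of $D_u$ has a canonical orientation with values in $e_+^*\mathcal O_{x_+}\otimes e_-^*\mathcal O_{x_-}$. These orientations are continuous in $u$ and are preserved by linear gluing. Here the kernel $\langle\partial_r,R\rangle$ of each asymptotic operator has its complex orientation.

Orient $\widehat M$ by $\det D_u\otimes\det\mathbb R^I$ and the complex orientation of the $z$-space. Multiply this by $(-1)^{|I|\mathrm{CZ}(\gamma_-)}$, and by a further $-1$ over the edge from $(1,1)$ to $(1,0)$. Orient $M$ by placing domain translation first and target translation second.

We orient level sets with the normal direction first. As in [HN2], we orient $X\times_SX'$ as $(-1)^{\dim X-1}$ times the zero set of $e_--e_+$. This product is associative, has $S$ as its unit, and satisfies
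$$\partial(X\times_SX')=\partial X\times_SX'\ \sqcup\ (-1)^{\dim X-1}X\times_S\partial X'.$$

### 2.4 Compactness and gluing

**Proposition 2.4** (proved in §A.1). *For any cube, every sequence in $M_d(x,y)$ has a subsequence converging to a building with levels in $M_{d_1},\dots,M_{d_\ell}$, where $\sum d_i=d$. The maps $e_\pm$ are continuous under this convergence.*

**Proposition 2.5** (proved in §A.3). *Let each of $c\subset S_x$ and $c'\subset S_y$ be a point or an open set, and let $d=d_++d_-$. Suppose that $c\times_SM_{d_+}\times_SM_{d_-}\times_Sc'$ is zero-dimensional and cut out transversely at some point. Then that point is the limit of exactly one end of $c\times_SM_d(x,y)\times_Sc'$. Its boundary orientation is the one induced by*
$$\partial M_d=\coprod(-1)^{d_+}M_{d_+}\times_SM_{d_-}. \tag{2.4}$$

## 3 The chain complex of a cube

Fix a regular cube with no exempt vertex.

### 3.1 Chains on the circles

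Let $G_x\subset S_x$ be the set of common regular values of $e_+$ on all spaces (2.3) starting at $x$. It has full measure by Sard's theorem.

Put $C_0(x)=\bigoplus_{p\in G_x}\mathcal O_x(p)$. Let $C_1(x)$ be the group of step functions with values in $\mathcal O_x$ and finitely many jumps, all in $G_x$. Values at the jumps are ignored. Every step function is a sum of oriented arcs with coefficients, and we let $\partial:C_1(x)\to C_0(x)$ be the usual boundary.

Let $c$ be a point ($j=0$) or an arc ($j=1$) in $C_j(x)$. By the choice of $G_x$, every product $c\times_SM\times_S\cdots\times_SM$ is transverse, as are those starting with $\partial c$. They remain transverse after appending $\times_S\{q\}$, for almost every $q$.

Consider $X=c\times_SM_d(x,y)$, which has dimension $j+d-1$. Buildings with $\ell$ levels have codimension $\ell-1$. So Propositions 2.4 and 2.5 show that $X$ is finite if $\dim X=0$. If $\dim X=1$, it compactifies to a one-manifold with boundary
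$$\partial c\times_SM_d\ \sqcup\ \coprod(-1)^{j+d_+-1}\,c\times_SM_{d_+}\times_SM_{d_-}. \tag{3.1}$$
The same statements hold for $X\times_S\{q\}$.

Define the pushforward $[X]$ under $e_-$ as follows.

- If $\dim X=0$, it is the sum of the image points.
- If $\dim X=1$, it is the degree function $q\mapsto\#(X\times_S\{q\})$, which jumps only at images of boundary points.
- If $\dim X\ge2$, it is zero.

This chain lies in $C_*(y)$. To see this, let $X'$ be any of the zero-dimensional products above, ending at $y$. Its product with any space (2.3) starting at $y$ is transverse, which says exactly that $e_-(X')\subset G_y$.

On $C=\bigoplus_xC_*(x)$, define
$$D=\partial+\delta,\qquad \delta c=\sum_{y,d}(-1)^{j+d-1}\,[c\times_SM_d(x,y)].$$
The sum is finite, and $\delta$ is locally nilpotent, by the remarks after Lemma 2.2. If $C_j(x)$ is given degree $j+\mathrm{CZ}(\gamma)+|\theta|$ mod 2, then $D$ is odd.

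**Proposition 3.1.** $D^2=0$.

*Proof.* We claim that
$$\partial[c\times_SM_d]=[\partial c\times_SM_d]+\sum(-1)^{j+d_+-1}\big[[c\times_SM_{d_+}]\times_SM_{d_-}\big]. \tag{3.2}$$
For degree reasons, only the cases $\dim X=1,2$ need proof. When $\dim X=1$, push (3.1) forward. When $\dim X=2$, evaluate at a generic $q$, and use that the boundary of $X\times_S\{q\}$ has signed count zero.

In both cases we must justify replacing $X_+=c\times_SM_{d_+}$ by $[X_+]$. This is clear if $\dim X_+=0$. If $\dim X_+=1$, the remaining factors form a finite set. By transversality its image consists of regular values of $e_-|_{X_+}$ and misses the image of $\partial X_+$, so the two counts agree. If $\dim X_+=2$, then $d_-=0$. Both counts vanish, because $q$ misses the finite set $e_-(M_0)$.

Multiplying (3.2) by $(-1)^{j+d-1}$ gives $\partial\delta=-\delta\partial-\delta^2$. ∎

### 3.2 Recovering the cascade complex

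We use the perturbation lemma [Br] in the following form. Let $\iota:(\bar C,\bar\partial)\to(C,\partial)$ and $P:C\to\bar C$ be chain maps, and suppose that $h$ satisfies
$$P\iota=1,\qquad \iota P-1=\partial h+h\partial,\qquad h^2=0,\quad h\iota=0,\quad Ph=0.$$
If $(\partial+\delta)^2=0$ and $h\delta$ is locally nilpotent, then
$$\bar\partial+\sum_{n\ge0}P\delta(h\delta)^n\iota \tag{3.3}$$
is a differential on $\bar C$. Moreover $\sum_n(h\delta)^n\iota$ is a homotopy equivalence from this complex to $(C,\partial+\delta)$.

Take $m=0$, with generic base points $p_x\in G_x$. All parallel transport below is in the positive direction. Let $\bar C$ be generated by the symbols $\check x,\hat x$, and make these definitions:

- $\iota\check x$ is the point $p_x$, and $\iota\hat x$ is the full arc from $p_x$ to itself.
- $P$ transports a point to $p_x$, giving a multiple of $\check x$. It evaluates a step function just after $p_x$, giving a multiple of $\hat x$.
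- $h$ sends a point $q\ne p_x$ to the arc from $q$ to $p_x$. It vanishes on $p_x$ and on $C_1$.

The required identities hold by inspection. For example, if $f$ is a step function, then $h\partial f$ is minus the accumulated jump of $f$ since $p_x$, which equals $\iota Pf-f$. The boundary of the full arc gives $\bar\partial\hat x=0$ for good orbits and $\bar\partial\hat x=-2\check x$ for bad ones.

**Proposition 3.2.** *The operator (3.3) is the cascade differential.*

*Proof.* Since $h$ kills $C_1$, every $\delta$ in (3.3) except the last must output points. The first $\delta$ imposes $e_+=p_x$ exactly when the input is $\check x$.

Applied to an output $e_-(u_i)$, the map $h$ produces the arc from that point to $p_{x_i}$. The next $\delta$ requires $e_+(u_{i+1})$ to lie on this arc, which is the cyclic order condition.

Finally, $P$ either records the last output as a multiple of $\check y$, or imposes $e_-=p_y$ and records a multiple of $\hat y$. ∎

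The sign of a cascade is thus the product of the signs of its levels. A constraint on $e_+$ is oriented as a level set, and a constraint on $e_-$ as minus a level set. When one level carries both, $e_+$ is imposed first. (Convention 2.2 of [HN2] lists them in the other order. Given our other signs, (2.4) dictates the order used here.)

So the cascade differential squares to zero, and its homology is canonically $H_*(C,D)$, which involves no base points. From now on $H(A)$ denotes this group.

**Remark 3.3.** Passing from a cube to one of its faces can enlarge the sets $G_x$. At each vertex, the resulting inclusion of complexes is a quasi-isomorphism, because (3.3) is the same for both if the base points lie in the smaller sets. These inclusions commute with the components of $D$ along the face, so we suppress them.

## 4 Invariance

*Proof of Theorem 1.1.* By Proposition 2.3(a) and §3.2, it remains to construct $\phi_{A'A}$.

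Any two regular data $A,A'$ are joined by a regular edge, with $A$ at $\theta=1$. This follows from contractibility of $\mathcal J(\xi)$ and Proposition 2.3(b). The component of $D$ along the edge anticommutes with the two vertex differentials. It therefore induces a map $\Phi:H(A)\to H(A')$, which preserves the mod 2 grading.

For a regular square, consider the component of $D^2=0$ from $(1,1)$ to $(0,0)$. It says that the sum of the two compositions along the boundary is null-homotopic. Exactly one edge has its orientation reversed in §2.3. Hence:

(∗) *The two compositions of edge maps around a regular square agree on homology.*

*Step 1.* Consider the constant edge at $A$. Between different pairs $(k,\gamma)$, its moduli spaces are $\mathbb R$ times those of $A$, and $e_\pm$ do not depend on the $\mathbb R$ factor. These spaces contribute nothing to $D$. Between equal pairs, the moduli space is the circle $S_x$ of trivial cylinders, with $e_\pm=\mathrm{id}$. Trivial cylinders are regular (§A.2).

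Thus the constant edge is regular, and prefixing it to a regular edge preserves transversality of all buildings. Its map is $\pm1$ on each $C_j(x)$, so it induces an automorphism $\Phi_{AA}$ of $H(A)$.

*Step 2.* Let $\Phi,\Phi'$ come from two regular edges from $A$ to $A'$. Use these as the lower edges of a square whose upper edges are constant. By Step 1 and Proposition 2.3(b), this boundary has a regular filling. Then (∗) gives $\Phi\Phi_{AA}=\Phi'\Phi_{AA}$. So the edge map depends only on its endpoints, and we call it $\Phi_{A'A}$.

*Step 3.* Choose a regular square whose two boundary paths are $A\to A'\to A''$ and $A\to A\to A''$. By (∗),
$$\Phi_{A''A'}\Phi_{A'A}=\Phi_{A''A}\Phi_{AA}. \tag{4.1}$$
Define $\phi_{A'A}=\Phi_{A'A}\Phi_{AA}^{-1}$, so that $\phi_{AA}=1$. The case $A''=A'$ of (4.1) gives $\Phi_{A'A'}^{-1}\Phi_{A'A}=\Phi_{A'A}\Phi_{AA}^{-1}$. Therefore
$$\phi_{A''A'}\phi_{A'A}=\Phi_{A''A'}\Phi_{A'A}\Phi_{AA}^{-2}=\phi_{A''A}.$$
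Taking $A''=A$ shows that every $\phi_{A'A}$ is invertible. ∎

## 5 Comparison with cylindrical contact homology

Let $N=\infty$, and let $J\in\mathcal J(\lambda)$ be weakly admissible. Consider a regular edge or square whose vertex $\theta=0$ is exempt and carries the constant family $J_w=J$.

Let $C^+$ be the sum of the $C_*(x)$ over the other vertices. Proposition 3.1 applies to $C^+$, since buildings between these objects never reach the exempt vertex.

### 5.1 The comparison map

Let $\varepsilon$ be the following map from zero-chains at the exempt vertex to $CC^{EGH}$. On $S_x$ with $k=0$ and $\gamma$ good, it adds the coefficients in $\mathcal O_\gamma$. On all other circles it is zero. Define
$$E:C^+\to CC^{EGH},\qquad Ec=\sum\varepsilon[c\times_SM_d(x,y)],$$
where the sum runs over the zero-dimensional products with $y$ at the exempt vertex.

**Lemma 5.1.** *The map $E$ is well defined, and $ED+\partial^{EGH}E=0$.*

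*Proof.* Call a level *autonomous* if it starts at the exempt vertex. Such a level has $d=\operatorname{ind}+2(k_+-k_-)\ge1$ by weak admissibility. Equality holds only when $\operatorname{ind}=1$ and $k_+=k_-$.

Let $X=c\times_SM_d(x,y)$, where $y$ has $k=0$ and a good orbit $\beta$. Suppose that a limit building has $\ell\ge1$ non-autonomous levels, followed by autonomous levels whose values of $d$ sum to $n$. Its non-autonomous part is transverse, so
$$\dim X-(\ell-1)-n\ge0.$$
If $\dim X=0$, no breaking occurs and $X$ is finite.

If $\dim X=1$, there is only one kind of limit beyond those in Proposition 3.1. It consists of a point of a zero-dimensional space $c\times_SM$, followed by one autonomous level of index 1 with $k=0$.

The space $M_1$ of such levels from $\alpha$ to $\beta$ is regular, and it is compact by Proposition 2.4. It consists of one circle of rotations for each $u$ in (1.1). On this circle, $e_+$ is a covering of $\bar\alpha$ of degree $\mu(\alpha)/\mu(u)$. So these limits are transverse too, and Proposition 2.5 applies.

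For a point $q\in\bar\alpha$, we have
$$\sum_\beta\varepsilon[q\times_SM_1]=\partial^{EGH}\varepsilon(q).$$
If $\alpha$ is good, this is (1.1). If $\alpha$ is bad, each count on the left defines a global section of the dual of $\mathcal O_\alpha$, and so vanishes.

Now apply $\varepsilon$ to (3.2). Its left side becomes zero, and its right side becomes $ED+\partial^{EGH}E$. ∎

### 5.2 Proof of Theorem 1.2

*Step 1.* Choose a regular datum $A$ with form $\lambda$. By Proposition 2.3(c), there is a regular edge in $\mathcal J(\lambda)$ from $A$ to $J$. Every solution then has $\int u^*d\lambda\ge0$, with equality only for trivial cylinders. Thus $D$ and $E$ preserve the filtration by period, and only trivial cylinders contribute to the associated graded maps.

Fix an orbit $\gamma$ and write $x_k=(k,\gamma)$. Trivial cylinders along the edge from $x_k$ to $x_0$ have $d=2k+1$. So the graded part of $E$ is $\pm\varepsilon$ on $C_0(x_0)$, and zero elsewhere.

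In particular $E$ is surjective, by induction on the period. Lemma 5.1 gives $(\partial^{EGH})^2E=ED^2=0$, and hence $(\partial^{EGH})^2=0$.

*Step 2.* We compute the rational homology of the graded piece $\bigoplus_kC_*(x_k)$. If $\gamma$ is bad, each $C_*(x_k)\otimes\mathbb Q$ is acyclic. So the whole piece is acyclic, by the filtration in $k$.

Suppose that $\gamma$ is good. The space $M(x_k,x_{k'})$ has dimension $2(k-k')$, so it contributes to $D$ only if $k'=k-1$. In that case it is a torus with coordinates $(e_+,t_-)$, and $e_-$ winds $\mu(\gamma)$ times as $t_-$ goes around once. The reduced differential (3.3) is therefore
$$\check x_k\mapsto\pm\mu(\gamma)\hat x_{k-1}\quad(k\geq1),\qquad \check x_0\mapsto0,\qquad \hat x_k\mapsto0.$$
Its rational homology is spanned by $\check x_0$.

In both cases the graded part of $E$ is a rational quasi-isomorphism. The periods form a discrete set bounded below. By the five lemma and a direct limit, $E$ induces an isomorphism
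$$H(A)\otimes\mathbb Q\to CH_*^{EGH}(Y,\lambda;J).$$

*Step 3.* By Lemma 5.1, statement (∗) also holds for squares ending at $J$, with $E$ as the map along each edge into $J$. Steps 2 and 3 of §4 therefore apply with $J$ as the last vertex. They show that the map $\Phi_{JA}$ induced by $E$ is independent of the edge, and that the maps $\phi_{JA}=\Phi_{JA}\Phi_{AA}^{-1}$ satisfy $\phi_{JA'}\phi_{A'A}=\phi_{JA}$. So the isomorphism is canonical. ∎

## Appendix A. Compactness, transversality and gluing

Write $\pi_\xi$ for the projection to $\xi$ along $\partial_r$ and $R$. Norms are taken in an $\mathbb R$-invariant metric, and $k_+$ is fixed.

### A.1 Compactness

The following familiar estimate does not depend on how $J$ varies over the domain.

**Lemma A.1.** *Let $u$ solve (2.1) on $[s_0,s_1]\times S^1$, with $\theta(a)$ in one corner; the interval may be infinite. Suppose that every loop $u(s,\cdot)$ is within $\epsilon$ in $C^1$ of a parametrization of $\gamma$ at some constant height, where $\epsilon$ is small. Let $\Delta(s)$ be the distance to $\{s_0,s_1\}$. Then, where $\Delta\ge2$, the map $u$ is within $O(\epsilon^ce^{-c\Delta})$ in $C^1$ of a single trivial cylinder, for some $c>0$.*

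*Proof.* Take coordinates $v=(b,\zeta)$ near $\bar\gamma$ in which $\lambda=db+O(|\zeta|)d\zeta+O(|\zeta|^2)db$. Put $F(s)=\int v(s,\cdot)^*\lambda-T$. Then
$$|F|\le C\|\zeta\|_{H^1(S^1)}^2\le C'\|\pi_\xi\partial_tv\|_{L^2(S^1)}^2\le C''F'.$$
The middle inequality is nondegeneracy of $\gamma$, and the last is $d\lambda$-compatibility of $J$. It follows that $|F|=O(\epsilon^2e^{-c\Delta})$.

Integrate these inequalities over unit intervals, and interpolate with the uniform elliptic bounds on $u$. This gives the stated decay for $\zeta$ and its derivatives.

Finally, $f=(a-Ts)+i(b-Tt)$ satisfies $\partial_sf+i\partial_tf=O(|\zeta|)$, and likewise after differentiation. Integrating each Fourier mode gives the stated decay for $f$ minus a constant. ∎

*Proof of Proposition 2.4.* We use Hofer's theorem [Ho, BEHWZ]: a nonconstant holomorphic plane of finite energy in an exact cobordism with cylindrical ends approaches a Reeb orbit along a sequence of circles.

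Suppose that the derivatives of our sequence are unbounded. Rescaling produces a nonconstant plane for some structure $J_{\theta(r),w}$, with $w$ fixed and $\rho_i\in[-\infty,\infty]$. It has finite energy by (2.2). The ends of this structure belong to vertex forms, so Hofer's theorem contradicts hypertightness. Hence the derivatives are bounded, and translates of the sequence, recentered in the target, subconverge in $C^\infty_{\rm loc}$.

Consider such a limit with $\int u^*d\Lambda=0$. It is nonconstant, because its loops are noncontractible. By Lemma 2.2 it lies over a vertex and has $\pi_\xi du=0$. It is thus given by an entire function with bounded derivative, and so is a trivial cylinder. Its period is positive, since $\int u(s,\cdot)^*\Lambda\ge\mathcal A(x_-)$.

The total energy is bounded. So the hypotheses of Lemma A.1 hold outside a bounded number of intervals of bounded length. By its explicit formula, $\eta(s)$ is also close to a coordinate circle outside such a collection of intervals.

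Pass to a subsequence, and group together the intervals that remain at bounded distance. The limits centered at these groups are the levels, after discarding trivial cylinders with constant $\eta$ and $\theta$. Applied to the complementary necks, Lemma A.1 shows that the levels have the required asymptotics, that consecutive ends match, and that $e_\pm$ converge. Additivity of $d$ follows from its definition. ∎

### A.2 Transversality

We follow the method of [FHS, D]; see also [W, Lecture 8].

First consider a trivial cylinder for a family in $\mathcal J(\lambda)$. Its linearization is the direct sum of $\bar\partial$ on $\langle\partial_r,R\rangle$ and $\partial_s+J\nabla_t$ on $\gamma^*\xi$, where $\nabla$ comes from the linearized Reeb flow. The first summand is onto once the asymptotic constants are adjoined. The second has index zero, and any kernel element $\psi$ satisfies
$$\frac d{ds}\int d\lambda(\psi,\nabla_t\psi)\,dt=2\|\nabla_t\psi\|^2.$$
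A decaying solution therefore has $\nabla_t\psi=0$, and so vanishes by nondegeneracy. Thus trivial cylinders are regular.

For any other solution with $J$ in $\mathcal J(\lambda)$, the section $\pi_\xi\partial_su$ solves a linear Cauchy–Riemann equation and is not identically zero. Its zeros are therefore isolated.

*Proof of Proposition 2.3.* Fix a building. Call a level *free* if its equation may be perturbed, excluding trivial cylinders in cases (a) and (c). A perturbation $\dot J$ affects a level through the map $F=(\theta(a),w,v)$.

*Step 1.* We show that each free level has a small disc $U$ which is embedded by $F$, and whose image has a neighborhood met by no other part of the building. We also arrange that perturbation is allowed there, that $da\ne0$ on $U$ in case (b), and that $\pi_\xi du\ne0$ on $U$ in cases (a) and (c). These last conditions hold on a nonempty open set, since $a$ takes every real value.

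If $k_+>k_-$, then $w$ itself is an embedding whose image misses the closures of those of the other levels, and we are done.

Suppose that $k_+=k_-$, so that $w$ records only $t$. Let $\Omega=\{\pi_\xi du\neq0\}$ if $I=\emptyset$, and $\Omega=\{du\ne0\}$ otherwise. The complement of $\Omega$ is discrete; in the second case this holds because $D_u\partial_su=0$. The map $F$ is an immersion on $\Omega$.

Only this level, or another level with the same constant $\eta$ and $\theta$, can meet its image. Choose a point whose image avoids the limit loops of all levels and the images of the discrete exceptional sets. Only finitely many immersed sheets pass near this image. Either a smaller disc has the required property, or two sheets coincide on an open set.

In the latter case they are related by a map $(s,t)\mapsto(s'(s,t),t)$. This map is holomorphic, because $du$ (or $\pi_\xi du$, when $I=\emptyset$) is injective and complex linear for the same $J$ on both sheets. So it is a translation.

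If $I\ne\emptyset$, then $F$ determines $a$. If $I=\emptyset$, then $v$ determines $da$. By unique continuation, either the level is fixed by a nonzero translation, or it is a translate of another level. The first is excluded by freeness of the action, and the second by the strict decrease of $\mathcal A$.

*Step 2.* Let $\chi$ annihilate the images of both $D_u$ and $\dot J\mapsto\dot J\partial_tu$, for $\dot J$ supported near $F(U)$.

In case (b) we have $\partial_tu\notin\xi$ on $U$. So $\dot J\partial_tu$ is arbitrary, and $\chi|_U=0$.

In cases (a) and (c), $\dot J\partial_tu$ is an arbitrary section of $\xi$, so $\chi$ annihilates $\xi$ over $U$. For a section $\psi$ of $\xi$, the $\langle\partial_r,R\rangle$-component of $D_u\psi$ is
$$\big(-d\lambda(\psi,\partial_tv),\ d\lambda(\psi,\partial_sv)\big).$$
This is pointwise onto over $U$, so again $\chi|_U=0$. Unique continuation now gives $\chi=0$.

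*Step 3.* By Step 2, the universal moduli space is regular, and the values $e_\pm$ of all free levels can be moved independently.

For a trivial level with $k_+>k_-$, the pair $(e_+,e_-)$ is already a submersion, as one sees by rotating $z_{k_-}$. The only other trivial level that is neither free nor fixed is the last level in case (c), and there $e_+$ is a submersion. Consecutive fixed levels are transverse by hypothesis.

Hence the universal version of (2.3) is transverse. The Sard–Smale theorem, applied to the countably many types of buildings, completes the proof. ∎

### A.3 Gluing and boundary signs

We use the Morse–Bott form of Floer's gluing theorem. Proofs, written for Lagrangian boundary conditions and for holomorphic buildings, are in [FOOO, §7.1], [S] and [P, §5].

**Gluing theorem.** *Consider two Floer-type equations with finitely many parameters, whose adjacent ends share a Morse–Bott manifold $Q$ of stationary solutions. Join them along a neck of length $2L$. Assume that the joined equation converges exponentially in $L$ to the given ones, and that the points of $Q$ solve it on the neck.*

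*Let $(u_+,u_-)$ be a transverse isolated point of the fiber product over $Q$, after imposing finitely many conditions away from the neck. Then, for each large $L$, exactly one solution satisfying these conditions lies within a fixed small distance of the preglued map. Distance is measured in $W^{1,p}$ with small exponential weights on the neck and ends, together with the displacements along the stationary manifolds.*

*This solution is regular, is continuous in $L$, and converges to $(u_+,u_-)$. Linear gluing identifies the tangent space of the unconstrained moduli space at this solution with that of the unconstrained fiber product.*

*Proof of Proposition 2.5.* Let $(k_0,\theta_0,\gamma_0)$ be the middle object, with period $T$. On the neck, $\tilde u=(a-Ts,v)$ solves Floer's equation
$$\partial_s\tilde u+J_w(\partial_t\tilde u-TR)=0.$$
Its stationary solutions form the Morse–Bott manifold $Q=\mathbb R\times\bar\gamma_0$, whatever $w$ is. The outer ends are treated in the same way.

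Rotate $u_-$ by the value $t_-$ of $u_+$, and translate it so that both approach the same trivial cylinder. Then shift $u_\pm$, with their parameters, by $\pm L$ in the domain and $\pm TL$ in the target. Combine the parameters by
$$\rho=(\rho^+,\rho^-),\qquad z_j=z_j^+\ \ (j\ge k_0),\qquad z_j=z^+_{k_0}z_j^-\ \ (j\le k_0).$$
These formulas give a chart on the glued parameter space, holomorphic in $z$. The explicit formulas for $\eta$ and $\theta$ show that the joined equation converges exponentially to the given ones.

Near $(u_+,u_-)$, the constrained fiber product over $Q$ is a three-dimensional orbit of translations. Impose three slice conditions away from the neck. The gluing theorem then gives one solution for each large $L$.

Conversely, any solution near the building meets the slice for a unique nearby choice of $L$ and of its two translations. By Lemma A.1 it is then close to the preglued map in the weighted norm. So there is exactly one end.

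It remains to compute the sign. Gluing identifies $T\widehat M$ with $T\widehat M_+\times_{TQ}T\widehat M_-$, and this preserves orientations. Indeed, moving $\mathbb R^{I_+}$ past $\det D_{u_-}$ contributes $(-1)^{|I_+|\operatorname{ind}(u_-)}$, and reordering $\mathbb R^{I_+}\times\mathbb R^{I_-}$ contributes its shuffle sign. The two factors inserted in §2.3 cancel exactly these.

Let $\sigma_\pm$ and $\tau_\pm$ generate domain and target translation of $u_\pm$. Put $\sigma=\sigma_++\sigma_-$ and $\tau=\tau_++\tau_-$. The outward direction is $\nu=-\sigma_++T\tau_+$, and $\tau_+$ is a positive normal to the matching condition in $\mathbb R$. Let $n$ be a positive normal to the matching condition in $\bar\gamma_0$.

As oriented frames, $(\sigma_+,\tau_+,\sigma_-,\tau_-)=-(\sigma,\tau,\nu,\tau_+)$. Therefore
$$(\sigma,\tau,\nu,\partial M,\tau_+,n)=-(\sigma,\tau,\nu,\tau_+,M_+,M_-).$$
This gives $(n,\partial M)=-(M_+,M_-)$. So $\partial M$ is minus the zero set of $e_--e_+$, which is $(-1)^{d_+}M_+\times_SM_-$. ∎
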